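\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clD}{\mathcal{D}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clQ}{\mathcal{Q}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\ell g}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\ZFC}{\mathsf{ZFC}}
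\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\LL}{\langle}
\newcommand{\RR}{\rangle}
\newcommand{\fin}[1]{{}^{\omega>}#1}

\title[Twins and the main gap]{Twins and the main gap:\\ forcing without new countable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two models are \emph{twins} for a forcing notion if they are not isomorphic but the forcing makes them isomorphic. Which countable complete theories have twins for some $\aleph_1$-complete forcing notion that collapses no cardinal? We answer this question of Shelah: exactly the non-classifiable ones, and one forcing notion serves for all of them. It suffices to assume $\GCH$ at $\aleph_0$ and $\aleph_1$, or that $0^\sharp$ does not exist.

We then ask which forcing notions behave in this way. In $\ZFC$, a forcing notion that adds no $\omega$-sequence and is nowhere strategically complete gives twins to every non-classifiable theory. So for a Suslin tree the dividing line is again classifiability. For the theory of $\omega$ refining equivalence relations we determine, in $\ZFC$, all the forcing notions that give no twins. They are the strategically complete ones that make no stationary set nowhere stationary. If $\bfV=\mathbf L$, or for forcing notions of size $<\aleph_\omega$, these are the only exceptions to the main gap for twins among the forcing notions that preserve cardinals and add no $\omega$-sequence.
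\end{abstract}

\maketitle

\centerline{\textbf{Annotated Content}}
\medskip

\noindent\textbf{\S0\quad Introduction}

\smallskip\noindent\textbf{\S1\quad GEM models over trees}

All non-classifiable theories are brought under one definition (\ref{blueprint}, \ref{existblue}).

\smallskip\noindent\textbf{\S2\quad Toward twins}

A tree can absorb extra branches after forcing (\ref{absorb}). We also prepare a linear order (\ref{lower}) and recall some club guessing (\ref{guess}).

\smallskip\noindent\textbf{\S3\quad Existence when a stationary set is erased}

This gives the answer for $\aleph_1$-complete forcing (\ref{erase}, \ref{shoot}).

\smallskip\noindent\textbf{\S4\quad Existence when strategic completeness fails}

An isomorphism in the ground model yields a winning strategy (\ref{game}, \ref{nonstrat}).

\smallskip\noindent\textbf{\S5\quad The exceptional forcing notions}

We use infinite matching theory to prove the converse, and deduce the dichotomy.

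\setcounter{section}{-1}
\section{Introduction}

Isomorphism of uncountable models is not absolute. How easily forcing can change it is one measure of the complexity of a theory. Our terminology is that of Shelah \cite{Sh25}.

\begin{definition}
1) Models $M,N$ are \emph{$\bbP$-twins} if $M\not\cong N$ and $\Vdash_\bbP$ ``$M\cong N$''. A theory or a class of models \emph{has $\bbP$-twins} if two of its models are $\bbP$-twins.

\noindent 2) A forcing notion is \emph{NNS} if it adds no new $\omega$-sequence of ordinals.

\noindent 3) A countable complete theory is \emph{classifiable} if it is superstable and has neither DOP nor OTOP.
\end{definition}

\subsection{The general picture}

The models of a classifiable theory are determined by their theories in $\mathbb L_{\infty,\aleph_1}$ with dimension quantifiers (\cite[Ch.~XIII]{Sh90}, \cite{BS89}). This has the following consequence; see \cite[Introduction]{BLS93} and \cite[0.7, 0.11]{Sh25}.

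\begin{fact}\label{classif}
If $\bbP$ is NNS and collapses no cardinal, then no countable classifiable theory has $\bbP$-twins.
\end{fact}

The question that mainly motivates \cite{Sh25} asks how far the converse holds.

\begin{question}[{\cite[0.10(2)]{Sh25}}]\label{question}
Which countable complete theories have $\bbP$-twins for some $\aleph_1$-complete $\bbP$ that collapses no cardinal?
\end{question}

The difficulty lies with the stable unsuperstable theories. Their complicated models are built from trees with $\omega+1$ levels. The usual invariants of these trees are stationary sets of ordinals of countable cofinality, and $\aleph_1$-complete forcing cannot destroy such sets. So one might expect a new dividing line inside the stable theories. We show that the answer is the Main Gap line itself.

The test case is the stable unsuperstable theory $T_\omega$. It says that each $E_n$ ($n<\omega$) is an equivalence relation, $E_0$ has one class, and each $E_n$-class is the union of infinitely many $E_{n+1}$-classes.

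\subsection{Earlier work}

Twins for ccc forcing were studied in \cite{BLS93} and \cite{LS96}. There every non-classifiable theory has twins for a suitable forcing notion, but so do some classifiable theories.

Huuskonen, Hyttinen and Rautila \cite{HHR04} characterized the non-classifiable theories by twins for forcing that adds no small sets. They code a stationary set into the models and then destroy it; see the account in \cite{HHS02}. For forcing that preserves stationary sets, such as a Suslin tree, \cite{HHR04} and \cite[Theorem~3]{HHS02} give twins when the theory is unstable or has DOP or OTOP, under some cardinal assumptions.

Shelah \cite[0.12]{Sh25} proves that a theory with the independence property has twins for every non-trivial NNS forcing notion. He notes that some stable unsuperstable theories do not.

Closest to \S3 in method is the work of Hyttinen and Shelah \cite{HS94,HS95} on Ehrenfeucht--Fra\"iss\'e games for unsuperstable theories. From \cite{HS95} we take the linear order of \ref{order}, and the idea of pressing down at infinitely many levels of a ladder that guesses clubs. Isomorphisms between models of $T_\omega$ are obtained from strategies in such games in \cite[\S4]{HS94} and \cite{Sh08}; Claim \ref{structure} is in the same spirit.

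\subsection{The results}

Our first theorem answers Question \ref{question}.

\begin{theorem}\label{A}
Assume one of the following:
\begin{enumerate}[(i)]
\item $\mu=\mu^{<\mu}>\aleph_0$ and $2^\mu=\mu^+$;
\item $0^\sharp$ does not exist and $\mu=\beth_{\omega_1}$.
\end{enumerate}
Then there is an $\aleph_1$-complete forcing notion $\bbP$ of cardinality $\mu^+$ which adds no new $\mu$-sequence of ordinals, and so collapses no cardinal, such that the following are equivalent for every countable complete $T$.
\begin{enumerate}[(a)]
\item $T$ is not classifiable.
\item $T$ has $\bbP$-twins of cardinality $\mu^+$.
\item $T$ has $\bbQ$-twins for some $\aleph_1$-complete $\bbQ$ that collapses no cardinal.
\end{enumerate}
\end{theorem}

Some assumption is to be expected. To our knowledge it is open whether $\ZFC$ proves that there is any non-trivial $\aleph_1$-complete forcing notion which collapses no cardinal; compare \cite{FMS86}.

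Next we fix the forcing notion in advance. Strategic completeness is recalled in \ref{notation}.

\begin{theorem}\label{B}
Let $\bbP$ be NNS and nowhere strategically complete. Then every countable non-classifiable theory has $\bbP$-twins.

In particular, if $\bbP$ is a Suslin tree, then a countable complete theory has $\bbP$-twins iff it is not classifiable.
\end{theorem}

These two theorems use two different features of a forcing notion. It turns out that there is no third one.

\begin{definition}\label{gentle}
1) A set $S\subseteq\kappa$ is \emph{nowhere stationary} if $S\cap\beta$ is non-stationary in $\beta$ for every regular uncountable cardinal $\beta\le\kappa$.

\noindent 2) $\bbP$ \emph{erases} $S$ if $S$ is a stationary subset of a regular uncountable cardinal $\kappa$, and $\bbP$ forces that $S$ is nowhere stationary.

\noindent 3) $\bbP$ is \emph{gentle} if it is strategically complete and no $\bbP_{\ge p}$ erases a set.
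\end{definition}

For $S\subseteq\mu^+\setminus\mu$, destroying the stationarity of $S$ erases it. The forcing $({}^{\theta>}2,\lhd)$ is gentle when $\theta=\theta^{<\theta}>\aleph_0$.

\begin{theorem}\label{C}
An arbitrary forcing notion $\bbP$ is gentle iff there is no $p\in\bbP$ such that $T_\omega$ has $\bbP_{\ge p}$-twins.
\end{theorem}

\begin{theorem}[\textbf{The dichotomy}]\label{D}
Let $\bbP$ be NNS and collapse no cardinal. Assume that $|\bbP|<\aleph_\omega$, or that $\diamondsuit(S^\kappa_{\aleph_0})$ holds for all regular $\kappa>\aleph_1$ (as it does in $\mathbf L$). Then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $\bbP$ is gentle.
\item There is $p\in\bbP$ such that the countable complete theories with $\bbP_{\ge p}$-twins are exactly the non-classifiable ones.
\end{enumerate}
\end{theorem}

Theorems \ref{B} and \ref{C} are proved in $\ZFC$. The existence proofs treat all non-classifiable theories at once, and for unsuperstable theories they apply to pseudo-elementary classes as well (\ref{pc1}, \ref{pc2}). We do not determine which theories have twins for a given gentle forcing notion. Forcing that adds $\omega$-sequences is treated only for $T_\omega$, so Farah's conjecture \cite[0.8]{Sh25} is not addressed here.

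\subsection{Preliminaries}

\begin{notation}\label{notation}
1) Forcing notions are separative partial orders, and $p\le q$ means that $q$ is stronger. We let $\bbP_{\ge p}=\{q:q\ge p\}$. The letter $\bfG$ denotes a generic filter over $\bfV$.

\noindent 2) In the \emph{completeness game} on $\bbP$, the players INC and COM take turns choosing the terms of an increasing $\omega$-sequence of conditions, INC moving first. COM wins if the sequence has an upper bound. $\bbP$ is \emph{strategically complete} if COM has a winning strategy, and \emph{nowhere strategically complete} if no $\bbP_{\ge p}$ is strategically complete.

\noindent 3) $S^\kappa_\theta=\{\delta<\kappa:\cf(\delta)=\theta\}$, and $\chi$ is a large enough regular cardinal.

\noindent 4) For sequences, $\lh(s)$ is the length, $s\lhd t$ means that $s$ is a proper initial segment of $t$, and $s\wedge t$ is the longest common initial segment.

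\noindent 5) $\PC(T_1,T)$ is the class of reducts of models of $T_1\supseteq T$ to the vocabulary of $T$.
\end{notation}

A strategically complete forcing notion is NNS and preserves stationary subsets of $\omega_1$. If $\bbP$ is not strategically complete, then some $\bbP_{\ge p}$ is nowhere strategically complete: otherwise COM could answer the first move with a condition above which he has a winning strategy.

\section{GEM models over trees}

\begin{definition}\label{trees}
1) A \emph{tree over} a linear order $X$ is a set $I$ with $\fin X\subseteq I\subseteq{}^{\omega\ge}X$. Its finite members are its \emph{nodes} and its infinite members are its \emph{branches}. Isomorphisms of trees must preserve $\lhd$ and the lexicographic order $<_\lex$.

\noindent 2) Finite tuples $\bar s,\bar t$ of the same length from a tree are \emph{similar}, written $\bar s\sim\bar t$, if for all $i,j$ (possibly equal)
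\[
\lh(s_i\wedge s_j)=\lh(t_i\wedge t_j)\quad\text{and}\quad s_i<_\lex s_j\Leftrightarrow t_i<_\lex t_j .
\]
\end{definition}

Similarity is checked pair by pair, and it has countably many classes. Similar tuples have the same quantifier-free type in the usual vocabulary for trees with $\omega+1$ levels. The next definition lists all that we need from generalized Ehrenfeucht--Mostowski (GEM) models.

\begin{definition}\label{blueprint}
A \emph{tree blueprint} for $T$ consists of:
\begin{itemize}
\item an infinite set $\Sigma$ of \emph{terms};
\item properties $\varphi_n$ ($n<\omega$) of pairs of finite tuples in models of $T$, invariant under isomorphisms but not necessarily first-order;
\item for each tree $I$, a model $M_I$ of $T$ and finite tuples $\bar a_s$ ($s\in I$) from it.
\end{itemize}
We require the following.
\begin{enumerate}[(a)]
\item Every finite tuple from $M_I$ has the form $\sigma(\bar t)$ with $\sigma\in\Sigma$ and $\bar t\in\fin I$. If $\sigma(\bar t)$ is defined, so is $\sigma(\bar t')$ for every $\bar t'\sim\bar t$. There is one term $\sigma$ such that $\bar a_x=\sigma(x)$ for all branches $x$.
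\item For fixed $I,n,\sigma,\tau$, the truth value of $M_I\models\varphi_n[\sigma(\bar s),\tau(\bar t)]$ depends only on the similarity class of $\bar s\cat\bar t$.
\item If $x\in I$ is a branch and $\nu$ is a node of length $n+1$ extending $x\rest n$, then $M_I\models\varphi_n[\bar a_x,\bar a_\nu]$ iff $\nu\lhd x$.
\item If $I\cong J$ in a forcing extension, then $M_I\cong M_J$ there.
\end{enumerate}
\end{definition}

\begin{claim}\label{existblue}
$1)$ If $T$ is unsuperstable and $T_1\supseteq T$, then $T$ has a tree blueprint with $|\Sigma|\le|T_1|$, first-order $\varphi_n$, and all $M_I$ in $\PC(T_1,T)$.

\noindent $2)$ Every countable non-classifiable $T$ has a tree blueprint with $|\Sigma|\le\aleph_1$.
\end{claim}

\begin{proof}
1) This is Shelah's theorem on indiscernible trees \cite[VII, 3.5--3.6]{Sh90}, applied to a complete Skolemized extension of $T_1$. It is stated in this form in \cite[Theorem 2.7]{HS95}. The terms are the finite tuples of Skolem terms.

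\smallskip\noindent
2) By part (1), we may assume that $T$ is superstable with DOP or OTOP. We use \cite[Proposition 1.11]{BLS93}. It gives an Ehrenfeucht--Mostowski blueprint for linear orders, in a Skolemized vocabulary of size at most $\aleph_1$, and a property $\psi$ such that:
\begin{itemize}
\item for every linear order $L$, the resulting model $\mathrm{EM}(L)$ of $T$, with skeleton $\LL\bar c_u:u\in L\RR$, satisfies $\psi[\bar c_u,\bar c_v]$ iff $u<v$.
\end{itemize}
For OTOP, $\psi(\bar x,\bar y)$ says that a certain type over $\bar x\bar y$ is realized. For DOP it says that, for some $\bar z$, a certain type over $\bar x\bar y\bar z$ has an uncountable independent set of realizations with the same strong type. In both cases $\psi$ is preserved by elementary embeddings.

Given a tree $I$, let $O$ consist of the branches of $I$ and the sequences $\nu^\pm=\nu\cat\LL\pm\infty\RR$ for nodes $\nu$, ordered lexicographically. So $\nu^-<x<\nu^+$ iff $\nu\lhd x$. Let $K=O^*+\{0\}+O$, where $O^*$ is a reversed copy of $O$. Let $L$ be the set of eventually zero sequences in ${}^\omega K$, ordered lexicographically. Identify $o\in O$ with $\LL o,0,0,\dots\RR$.
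\begin{enumerate}
\item[$(*)$] Every finite order-preserving partial map of $L$ extends to an embedding of $L$ into itself.
\end{enumerate}
[Why? Let $u<v$ both vanish from $n$ on, and fix $k>0$ in $K$. Then $w\mapsto(u\rest n)\cat\LL k\RR\cat w$ embeds $L$ into the interval $(u,v)$. Similarly $L$ embeds above and below any point. Now embed each of the finitely many complementary intervals into its counterpart.]

Put $M_I=\mathrm{EM}(L)$, $\bar a_x=\bar c_x$ and $\bar a_\nu=\bar c_{\nu^-}\cat\bar c_{\nu^+}$. Let $\varphi_n(\bar x,\bar y\bar z)$ be $\psi(\bar y,\bar x)\wedge\psi(\bar x,\bar z)$.

An element of $L$ is described by a tuple from $I$ and a finite pattern of zeros and signs. The order type of finitely many elements is determined by their patterns and the similarity class of the concatenated tuples. Let a term be a tuple of Skolem terms together with patterns for its arguments. Clauses (a), (c), (d) of \ref{blueprint} are clear. For (b), two similar tuples give, by $(*)$, elementary embeddings of $M_I$ into itself taking the values of the terms at either tuple to their values at the other. These embeddings preserve $\varphi_n$.
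\end{proof}

\section{Toward twins}

\subsection{The frame}

Our twins come from a tree $J$ and a slightly larger tree $I$. A branch records a sequence of questions and answers.

\begin{definition}\label{frame}
1) A \emph{frame} consists of:
\begin{enumerate}[(a)]
\item linear orders $Q$ (the \emph{questions}) and $A$ (the \emph{answers});
\item a function $e:Q\to A$ and a set $\clQ\subseteq{}^\omega Q$;
\item for each $\bar q\in\clQ$, a set $\clA_{\bar q}\subseteq{}^\omega A$ closed under changing finitely many terms.
\end{enumerate}

\noindent 2) We order $X=Q\times A$ lexicographically and write members of ${}^\omega X$ as pairs $(\bar q,\bar a)$. Such a pair is \emph{diagonal} if $a_n=e(q_{n+1})$ for all $n$.

\noindent 3) The \emph{trees of the frame} are the following trees $J\subseteq I$ over $X$. The branches of $J$ are the $(\bar q,\bar a)$ with $\bar q\in\clQ$ and $\bar a\in\clA_{\bar q}$. The tree $I$ has, in addition, the diagonal $(\bar q,\bar a)$ with $\bar q\in\clQ$.
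\end{definition}

\begin{claim}\label{absorb}
Fix a frame in $\bfV$. Suppose that in $\bfV[\bfG]$ there are automorphisms $h_q$ of $A$, for $q\in Q$, such that
\[
\LL h_{q_n}(e(q_{n+1})):n<\omega\RR\in\clA_{\bar q}\quad\text{for every }\bar q\in\clQ .
\]
Then in $\bfV[\bfG]$ there is an isomorphism from $I$ onto $J$ that changes no question.
\end{claim}

\begin{proof}
Work in $\bfV[\bfG]$. Define a map $H$ on ${}^{\omega\ge}X$ as follows. It keeps each $q_n$. It replaces $a_n$ by $h_{q_n}(a_n)$ if $a_i=e(q_{i+1})$ for all $i<n$, and keeps $a_n$ otherwise.

The choice between the two cases depends only on $q_0,a_0,\dots,a_{n-1},q_n$. So $H$ acts on the immediate successors of each node by an automorphism of $X$. Hence $H$ is an automorphism of the full tree ${}^{\omega\ge}X$.

Fix $\bar q\in\clQ$. The diagonal pair $(\bar q,\bar a)$ is in $I$, and $H$ sends it into $J$ by assumption. Any other pair $(\bar q,\bar a)$ is in $I$ iff it is in $J$. As $H$ changes only finitely many of its answers, it is in $J$ iff its image is. So $H[I]=J$.
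\end{proof}

\subsection{An order that can be pressed down}

\begin{definition}\label{order}
Let $A_\kappa$ be the set of finite sequences of ordinals below $\kappa\cdot\omega$, with the Kleene--Brouwer order. That is, $u<v$ iff $v\lhd u$, or $u$ is smaller at the first place where they differ.
\end{definition}

The following proof adapts \cite[Lemma 2.10]{HS95}, keeping track of the ordinals used.

\begin{claim}\label{lower}
Let $\kappa$ be an infinite ordinal and $S\subseteq\kappa$ a nowhere stationary set of limit ordinals. Then $A_\kappa$ has an automorphism $h$ such that $h(\LL\delta\RR)\in\fin\delta$ for all $\delta\in S$.
\end{claim}

\begin{proof}
Write $A=A_\kappa$. For an interval $B$ of ordinals, let $A[B]=\{u\in A:u\neq\LL\RR,\ u(0)\in B\}$. Call an isomorphism $g:A[B]\to A$ \emph{low} if $g(\LL\delta\RR)\in\fin\delta$ for all $\delta\in S\cap B$.

Suppose that $[\alpha,\beta)$ is divided into consecutive closed intervals $B_i$ ($i<\theta$), where $\theta\le\kappa$, and that $g_i:A[B_i]\to A$ are isomorphisms. We \emph{glue} them by setting
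\[
g(u)=\LL i\RR\cat g_i(u)\ \text{ for }u\in A[B_i],\qquad
g(\LL\beta,\xi\RR\cat v)=\LL\theta+\xi\RR\cat v,\qquad
g(\LL\beta\RR)=\LL\RR .
\]
Since $\theta+\kappa\cdot\omega=\kappa\cdot\omega$, this is an isomorphism from $A[[\alpha,\beta]]$ onto $A$. It is low if all $g_i$ are low and
\begin{enumerate}
\item[$(*)$] $i<\delta$ whenever $\delta\in S\cap B_i$.
\end{enumerate}

We show by induction on $\beta\le\kappa$ that for each $\alpha\le\beta$ there is a low isomorphism on $A[[\alpha,\beta]]$. It is enough to find a division satisfying $(*)$. If $\beta=\alpha$ take $\theta=0$, and if $\beta>\alpha$ is a successor take $\theta=1$.

Otherwise let $\theta=\cf(\beta)$, and let $\LL\gamma_i:i<\theta\RR$ be increasing, continuous and cofinal in $\beta$, with $\gamma_0\ge\alpha$. If $\beta$ is singular, choose $\gamma_0\ge\theta$. If $\beta$ is regular, choose all $\gamma_i$ outside $S$. Put $B_0=[\alpha,\gamma_0]$, $B_{i+1}=[\gamma_i+1,\gamma_{i+1}]$, and $B_i=\{\gamma_i\}$ for limit $i$. For $\delta\in S\cap B_{i+1}$ we have $i\le\gamma_i<\delta$, so $i+1<\delta$. For limit $i$, either $\gamma_i\notin S$ or $i<\theta\le\gamma_i$. So $(*)$ holds.

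Let $g:A[[0,\kappa]]\to A$ be low. Gluing the maps $\LL i\RR\cat v\mapsto v$ on $A[\{i\}]$, for $i<\kappa$, gives an isomorphism $g':A[[0,\kappa]]\to A$ that fixes every $\LL\delta\RR$ with $\delta<\kappa$. Take $h=g\circ(g')^{-1}$.
\end{proof}

\subsection{Guessing}

\begin{definition}
A stationary $S\subseteq\kappa$ \emph{admits guessing} if there are $E\subseteq S^\kappa_{\aleph_0}$ and sets $c_\delta\subseteq S\cap\delta$ ($\delta\in E$), each cofinal in $\delta$ and of order type $\omega$, such that every club of $\kappa$ includes some $c_\delta$.
\end{definition}

The next claim is part of Shelah's club guessing theory; see \cite[\S2]{IR22}.

\begin{claim}\label{guess}
Let $\kappa>\aleph_1$ be regular. Every stationary $S\subseteq\kappa$ admits guessing in each of the following cases:
\begin{enumerate}[(a)]
\item $\diamondsuit(S^\kappa_{\aleph_0})$ holds;
\item $\kappa=\mu^+$, and $\mu^{\aleph_0}=\mu$ or $\mu<\aleph_\omega$.
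\end{enumerate}
\end{claim}

\begin{proof}
In case (a), choose $c_\delta$ inside the intersection of $S$ with the $\delta$-th set of the diamond sequence, whenever possible.

In case (b), $[\mu]^{\le\aleph_0}$ has a cofinal subset of size $\mu$. For $\delta\in S^\kappa_{\aleph_0}$ let $\{u_{\delta,i}:i<\mu\}$ be cofinal in $[S\cap\delta]^{\le\aleph_0}$. For every club $C$ there are $i,\delta$ such that $u_{\delta,i}\cap C$ is unbounded in $\delta$. An intersection of $\mu$ clubs is a club, so one $i$ serves for all $C$. Fix it and write $u_\delta=u_{\delta,i}$.

There is a club $C^*$ such that for every club $C$, for some $\delta$, the set $u_\delta\cap C^*$ is unbounded in $\delta$ and included in $C$. Otherwise choose decreasing clubs $C_\varepsilon$ ($\varepsilon\le\omega_1$), where $C_{\varepsilon+1}$ witnesses the failure of $C_\varepsilon$. If $u_\delta\cap C_{\omega_1}$ is unbounded in $\delta$, then the countable sets $u_\delta\cap C_\varepsilon$ strictly decrease, which is impossible. Now choose $c_\delta\subseteq u_\delta\cap C^*$ whenever possible.
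\end{proof}

\section{Existence when a stationary set is erased}

\begin{theorem}\label{erase}
Assume that:
\begin{enumerate}[(a)]
\item $\kappa$ is regular, and $S\subseteq\kappa$ is a stationary set of limit ordinals that admits guessing;
\item $\bbP$ is NNS and erases $S$;
\item $T$ has a tree blueprint with $|\Sigma|<\kappa$.
\end{enumerate}
Then $T$ has $\bbP$-twins of cardinality at most $\kappa^{\aleph_0}$.
\end{theorem}

\begin{discussion}
The extra branches of $I$ will pass through points $\beta_0<\gamma_0<\beta_1<\gamma_1<\dots$ of a ladder. A branch of $J$ with the same limit will eventually jump from below $\beta_n$ straight to $\gamma_n$. It records $\beta_n$ too, and this is what allows us to use Claim \ref{absorb}. But it does so only after $\gamma_n$, and the order of the two entries hides $\beta_n$ from everything below $\gamma_n$.
\end{discussion}

\begin{proof}[Proof of \ref{erase}]
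Let $\LL c_\delta:\delta\in E\RR$ witness guessing. List $c_\delta$ as $\beta^\delta_0<\gamma^\delta_0<\beta^\delta_1<\gamma^\delta_1<\cdots$. Let $J\subseteq I$ be the trees of the following frame.
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}[(a)]
\item $Q=\kappa\times\kappa$ is ordered lexicographically, $A=A_\kappa$, and $e(\gamma,\beta)=\LL\beta\RR$.
\item $\clQ=\{\bar q^\delta:\delta\in E\}$, where $q^\delta_0=(0,0)$ and $q^\delta_{n+1}=(\gamma^\delta_n,\beta^\delta_n)$.
\item $\bar a\in\clA_{\bar q^\delta}$ iff $a_n\in\fin{(\beta^\delta_n)}$ for all but finitely many $n$.
\end{enumerate}
\end{enumerate}
Both trees have cardinality at most $\kappa^{\aleph_0}$, hence so do $M_I$ and $M_J$.
\begin{enumerate}
\item[$(*)_2$] $\Vdash_\bbP$ ``$M_I\cong M_J$''.
\end{enumerate}
[Why? Apply Claim \ref{lower} in $\bfV[\bfG]$ and let $h_q=h$ for all $q$. Each sequence $\LL h(\LL\beta^\delta_n\RR):n<\omega\RR$ lies in $\bfV$, as $\bbP$ is NNS. So it belongs to $\clA_{\bar q^\delta}$. Use \ref{absorb} and \ref{blueprint}(d).]

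\medskip
Suppose toward a contradiction that $F:M_I\to M_J$ is an isomorphism in $\bfV$. For $s\in I$ write $F(\bar a_s)=\sigma_s(\bar t_s)$.

Identify $((\gamma,\beta),u)\in X$ with $\LL\gamma,\beta\RR\cat u\in A$; this preserves the order. A member of $J$ can now be read from left to right as a list of ordinals, its \emph{entries}. The \emph{height} of the ordinal $\kappa\cdot k+\zeta$, where $\zeta<\kappa$, is $\zeta$.

Let $\LL N_\alpha:\alpha<\kappa\RR$ be an increasing continuous chain of elementary submodels of $(\clH(\chi),\in)$, each of size $<\kappa$. Choose it so that $\Sigma\subseteq N_0$ and $\kappa,I,J,\LL\sigma_s,\bar t_s:s\in I\RR\in N_0$. The set $C=\{\alpha:N_\alpha\cap\kappa=\alpha\}$ is a club. For $\alpha\in C$, an entry belongs to $N_\alpha$ iff its height is below $\alpha$.

Fix $\delta\in E$ with $c_\delta\subseteq C$, and drop the superscript $\delta$. Let $x\in I$ be the diagonal branch with questions $\bar q^\delta$, and let $\bar t=\bar t_x$.
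\begin{enumerate}
\item[$(*)_3$] For all large enough $n$, each $t$ in $\bar t$ satisfies:
\begin{enumerate}[(a)]
\item the first entry of $t$ of height $\ge\beta_n$, if there is one, has height $\ge\gamma_n$;
\item if $t\in N_{\gamma_n}$ then $t\in N_{\beta_n}$.
\end{enumerate}
\end{enumerate}
[Why? Clause (b) holds since $N_\delta=\bigcup_nN_{\beta_n}$. Clause (a) is clear if the heights in $t$ are bounded below $\delta$. It is also clear if some entry has height $\ge\delta$, because only finitely many entries precede the first such entry.

In the remaining case the heights are below $\delta$ and cofinal in it. So $t$ is a branch of $J$, with questions $\bar q^{\delta'}$ for some $\delta'$. The heights in a tail of $t$ are below $\delta'$ and cofinal in it, hence $\delta'=\delta$. By $(*)_1$(c), for large $n$ all entries of $t\rest(n+1)$ have height below $\beta_n$. The next entry is $\gamma_n$.]

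\medskip
Fix such an $n$, and write $\beta=\beta_n$ and $\gamma=\gamma_n$.
\begin{enumerate}
\item[$(*)_4$] For each $t$ in $\bar t$ and each $s\in J\cap N_\gamma$ there is a set $W_{t,s}\in N_\beta$ with $s\in W_{t,s}\subseteq J$, such that $\LL t,s'\RR\sim\LL t,s\RR$ for all $s'\in W_{t,s}\cap N_\gamma$.
\end{enumerate}
[Why? For $r\in J\cap N_\beta$ let $W(r)=\{s'\in J:\LL r,s'\RR\sim\LL r,s\RR\}$. This set is in $N_\beta$, since there are only countably many similarity classes. We have three cases.

\emph{Case 1: $t\in N_\beta$.} Use $W(t)$.

\emph{Case 2: $t\notin N_\beta$, but all its entries have height $<\beta$.} Then $t$ is a branch, and $t\ne s$ by $(*)_3$(b). Choose $m$ such that $t\rest m$ is not an initial segment of $s$. Use $W(t\rest m)$.

\emph{Case 3: some entry of $t$ has height $\ge\beta$.} Let the first one be $\kappa\cdot k+\zeta$, at place $j$ of $t(m)$. By $(*)_3$(a), $\zeta\ge\gamma$. Both $t\rest m$ and $u=t(m)\rest j$ are in $N_\beta$. Let $Y\in N_\beta$ be the set of $v\in X$ such that either
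\begin{itemize}
\item $v<u$ and $v$ does not extend $u$, or
\item $u\lhd v$ and $v(j)<\kappa\cdot(k+1)$.
\end{itemize}
If $v\in X\cap N_\gamma$, then $v\ne t(m)$, and $v<t(m)$ iff $v\in Y$. Use the set of $s'\in W(t\rest m)$ such that, in case $\lh(s)>m$, we have $s'(m)\in Y\Leftrightarrow s(m)\in Y$.]

\medskip
For $\xi<\kappa$ let $\nu_\xi=(x\rest n)\cat\LL(q_n,\LL\xi\RR)\RR$. Then $\nu_\beta=x\rest(n+1)$. The function $\xi\mapsto(\sigma_{\nu_\xi},\bar t_{\nu_\xi})$ belongs to $N_\beta$, so $\bar s=\bar t_{\nu_\beta}$ belongs to $N_\gamma$. Let $Z$ be the set of $\xi<\kappa$ such that:
\begin{itemize}
\item $\sigma_{\nu_\xi}=\sigma_{\nu_\beta}$ and $\bar t_{\nu_\xi}\sim\bar s$;
\item for all $i$ and all $t$ in $\bar t$, the $i$-th member of $\bar t_{\nu_\xi}$ lies in $W_{t,s_i}$.
\end{itemize}
Then $Z\in N_\beta$ and $\beta\in Z$. By elementarity there is $\xi\in Z\cap\beta$. As $\bar t_{\nu_\xi}\in N_\beta$, clause $(*)_4$ gives $\bar t\cat\bar t_{\nu_\xi}\sim\bar t\cat\bar s$. By \ref{blueprint}(b),
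\[
M_J\models\varphi_n[F(\bar a_x),F(\bar a_{\nu_\xi})]\ \Leftrightarrow\ M_J\models\varphi_n[F(\bar a_x),F(\bar a_{\nu_\beta})].
\]
By \ref{blueprint}(c) the left side is false and the right side is true. This is the contradiction.
\end{proof}

It remains to erase a stationary set by an $\aleph_1$-complete forcing notion. This is standard club shooting, as in \cite{AS83}.

\begin{claim}\label{shoot}
Let $\mu$ be as in Theorem \ref{A} and let $\kappa=\mu^+$. There is an $\aleph_1$-complete forcing notion of cardinality $\kappa$ which adds no new $\mu$-sequence of ordinals and erases a stationary set $S\subseteq\kappa$ of limit ordinals.
\end{claim}

\begin{proof}
In case (i), choose $S\subseteq S^\kappa_\mu$ such that $S$ and $S^\kappa_\mu\setminus S$ are stationary.

In case (ii), Jensen's covering theorem gives $2^\mu=\kappa$ and $\square_\mu$. Under $\square_\mu$ every stationary subset of $\kappa$ has a non-reflecting stationary subset (see \cite{CFM01}). Choose a non-reflecting stationary $S\subseteq S^\kappa_{\aleph_1}\setminus\mu$.

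Let $\bbP$ consist of the closed bounded subsets of $\kappa$ disjoint from $S$, ordered by end-extension. It is $\aleph_1$-complete and has cardinality $2^\mu=\kappa$. It adds a club disjoint from $S$. As $S\cap\mu=\varnothing$, it erases $S$. We check distributivity.

In case (i), let a condition and $\mu$ dense open sets be given. Take $N\prec(\clH(\chi),\in)$ of size $\mu$ containing them, closed under sequences of length $<\mu$, with $\delta=N\cap\kappa\in S^\kappa_\mu\setminus S$. Since $\bbP$ is $\mu$-complete, an increasing $\mu$-sequence of conditions from $N$ meets all the given sets and has maxima cofinal in $\delta$. Its union, together with $\delta$, is a condition.

In case (ii), $\mu$ is singular, so it suffices to treat $\theta$ dense open sets, where $\aleph_1<\theta=\cf(\theta)<\mu$. Take a continuous chain $\LL N_i:i\le\theta\RR$ of elementary submodels of size $\mu$, with $\LL N_j:j\le i\RR\in N_{i+1}$. Let $N_0$ include $\mu$ and contain the given data and a well-ordering of $\bbP$. Put $\delta_i=N_i\cap\kappa$. There is a club $d\subseteq\theta$ with $\delta_i\notin S$ for all $i\in d\cup\{\theta\}$, and $d\in N_0$ because $2^\theta<\mu$. Choose increasing conditions $p_i$ for $i\in d\cup\{\theta\}$, with $\max p_i=\delta_i$. At a successor step take the first extension in the next dense set and add $\delta_i$; at a limit step take the union and add $\delta_i$. The construction is definable, so $p_i\in N_{i+1}$ for $i\in d$, and it can be continued. Then $p_\theta$ is as required.
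\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\bbP$ and $S$ from \ref{shoot}. In both cases $\mu^{\aleph_0}=\mu$. So $S$ admits guessing by \ref{guess}, and $\kappa^{\aleph_0}=\kappa$.

If $T$ is not classifiable, then \ref{existblue}(2) and \ref{erase} give $\bbP$-twins of cardinality at most $\mu^+$. Their cardinality exceeds $\mu$, since $\bbP$ adds no $\mu$-sequence. So (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Fact \ref{classif}.
\end{proof}

\begin{remark}\label{pc1}
If $T$ is unsuperstable and $T_1\supseteq T$ has size $<\kappa$, then by \ref{existblue}(1) the twins of \ref{erase} can be taken in $\PC(T_1,T)$. The proof used only that $F$ preserves the $\varphi_n$ and their negations. So in this case there is not even an elementary embedding of $M_I$ into $M_J$.
\end{remark}

\section{Existence when strategic completeness fails}

In this section $\clD$ is the set of dense open subsets of $\bbP$. A \emph{play} is a $\subseteq$-decreasing sequence $\bar D\in{}^\omega\clD$. A \emph{position} is a non-empty finite initial segment of a play.

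From an isomorphism we will extract a rule for meeting dense sets, which may be late and may change its mind. We first show that such a rule suffices. The argument elaborates on the passage from cut-and-choose games to the completeness game in \cite{Je84,Ve86}.

\begin{claim}\label{game}
Let $g$ map positions to conditions. Assume that for every play $\bar D$:
\begin{enumerate}[(a)]
\item for each $m$, we have $g(\bar D\rest n)\in D_m$ for all large $n$;
\item there are finitely many conditions such that, for all large $n$, one of them is $\ge g(\bar D\rest n)$.
\end{enumerate}
Then some $\bbP_{\ge p}$ is strategically complete.
\end{claim}

\begin{proof}
For a position $\pi$ let $R(\pi)=\{g(\pi'):\pi\lhd\pi'\}$. Say that $p$ is \emph{alive at} $\pi$ if every $q\ge p$ has an extension in $R(\pi)$. Call $\pi$ \emph{dead} if no $p\ge g(\pi)$ is alive at $\pi$.
\begin{enumerate}
\item[$(*)$] Some position $\pi_0$ is not an initial segment of any dead position.
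\end{enumerate}
[Why? If $\pi$ is dead, the set
\[
D(\pi)=\{q:q\text{ is incompatible with }g(\pi)\text{, or }q\text{ has no extension in }R(\pi)\}
\]
is dense and open. Suppose a play extends $\pi$ and has a term included in $D(\pi)$. By (a), all late values of $g$ along it lie in $D(\pi)\cap R(\pi)$. So they are incompatible with $g(\pi)$.

If $(*)$ fails, we can build a play with dead initial segments $\pi^0\lhd\pi^1\lhd\cdots$, in which the term following $\pi^i$ is included in $D(\pi^i)$. Then infinitely many of the $g(\pi^i)$ are pairwise incompatible, contrary to (b).]

Choose $p_0\ge g(\pi_0)$ alive at $\pi_0$. We describe a strategy for COM in $\bbP_{\ge p_0}$. Suppose $p_n$ is alive at $\pi_n$ and INC plays $q_n\ge p_n$. COM chooses $\pi_{n+1}\rhd\pi_n$ with $g(\pi_{n+1})\ge q_n$. Since $\pi_{n+1}$ is not dead, he can play some $p_{n+1}\ge g(\pi_{n+1})$ alive at $\pi_{n+1}$.

By (b), applied to $\bigcup_n\pi_n$, one condition lies above infinitely many $g(\pi_n)$. It bounds all the moves, so COM wins.
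\end{proof}

\begin{theorem}\label{nonstrat}
If $\bbP$ is NNS and nowhere strategically complete, and $T$ has a tree blueprint, then $T$ has $\bbP$-twins.
\end{theorem}

\begin{proof}
Let $\theta=2^{|\bbP|}+|\Sigma|$ and $\lambda=(2^\theta)^+$. Choose pairwise disjoint stationary sets $S_{\bar D}\subseteq S^\lambda_{\aleph_0}$, one for each play $\bar D$. A \emph{thread} for $\bar D$ is a sequence $\LL p_n:n<\omega\RR$ with $p_n\in D_n$ which has an upper bound in $\bbP$. Let $J\subseteq I$ be the trees of the following frame.
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}[(a)]
\item $Q=\lambda\times\clD$ is ordered lexicographically, using any linear order of $\clD$.
\item $A$ is the free abelian group with basis $\bbP$, with a translation-invariant linear order, and $e$ is constantly $0$.
\item $\bar q=\LL(\xi_n,D_n):n<\omega\RR$ is in $\clQ$ iff $\bar D$ is a play and the $\xi_n$ strictly increase to a member of $S_{\bar D}$.
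\item For such $\bar q$, the set $\clA_{\bar q}$ consists of the sequences that are eventually equal to a thread for $\bar D$.
\end{enumerate}
\end{enumerate}

In $\bfV[\bfG]$ choose $p_D\in D\cap\bfG$ for each $D\in\clD$, and let $h_{(\xi,D)}$ be translation by $p_D$. For a play $\bar D$, the sequence $\LL p_{D_n}:n<\omega\RR$ is in $\bfV$. Some condition forces all its terms into the generic filter, so by separativity it is a thread. By \ref{absorb}, $\bbP$ forces $M_I\cong M_J$.

Suppose that $F:M_I\to M_J$ is an isomorphism in $\bfV$, and write $F(\bar a_s)=\sigma_s(\bar t_s)$. We shall find $g$ as in \ref{game}, which is a contradiction.

The \emph{ordinal} of $((\xi,D),a)\in X$ is $\xi$. Let $J_\gamma$ be the set of members of $J$ all of whose ordinals are below $\gamma$. Then $|J_\gamma|\le2^\theta$ for $\gamma<\lambda$. Say that $t$ \emph{turns at $r$ into} an interval if $r\lhd t$ and the ordinal of $t(\lh(r))$ lies in that interval. Say that $t$ \emph{leaves $J_\gamma$ at $r$} if $r\in J_\gamma$ and $t$ turns at $r$ into $[\gamma,\lambda)$. Every $t\in J\setminus J_\gamma$ leaves $J_\gamma$ at exactly one node.
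\begin{enumerate}
\item[$(*)_2$] Let $\gamma<\gamma'\le\lambda$. Suppose $s,s'$ have the same length and both turn at $r$ into $[\gamma,\gamma')$, while $t$ does not. Then $\LL t,s\RR\sim\LL t,s'\RR$.
\end{enumerate}
[Why? If $t$ does not properly extend $r$, its relation to $s$ and $s'$ is determined by $r$. Otherwise $t$ splits from both at $r$, on the same side.]

\medskip
The next step is the main one. It finds a single node of $J$ that the images of many branches must pass through.
\begin{enumerate}
\item[$(*)_3$] Let $\eta$ be a node of length $n$, $D\in\clD$ and $\gamma<\lambda$. There are $\xi,\gamma'$ with $\gamma\le\xi<\gamma'<\lambda$, and a node $r$, such that for $\nu=\eta\cat\LL((\xi,D),0)\RR$ we have:

\noindent if a branch $x\in I$ turns at $\nu$ into $[\gamma',\lambda)$, then some member of $\bar t_x$ turns at $r$ into $[\gamma,\gamma')$.
\end{enumerate}
Why? There are $\lambda$ nodes of the form $\eta\cat\LL((\xi,D),0)\RR$ with $\xi\ge\gamma$. Since $|\Sigma|+|J_\gamma|<\lambda$, two of them, $\nu\ne\nu'$, satisfy the following, where $\bar s=\bar t_\nu$ and $\bar s'=\bar t_{\nu'}$:
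\begin{itemize}
\item $\sigma_\nu=\sigma_{\nu'}$ (call this term $\tau$), and $\bar s\sim\bar s'$;
\item for each $i$, either $s_i=s_i'\in J_\gamma$, or $s_i$ and $s'_i$ leave $J_\gamma$ at the same node.
\end{itemize}
List without repetition the nodes at which members of $\bar s$ leave $J_\gamma$, as $r_0,\dots,r_{k-1}$. For $j\le k$ obtain $\bar s^j$ from $\bar s$ by replacing $s_i$ with $s'_i$ whenever $s_i$ leaves at one of $r_0,\dots,r_{j-1}$. Thus $\bar s^0=\bar s$ and $\bar s^k=\bar s'$. We have $\bar s^j\sim\bar s^{j+1}$: for a pair of coordinates that both change use $\bar s\sim\bar s'$, and for a pair in which just one changes use $(*)_2$ with $\gamma'=\lambda$.

So $\tau(\bar s^j)$ is defined. Write $F^{-1}(\tau(\bar s^j))=\rho_j(\bar u^j)$, with $\rho_j\in\Sigma$ and $\bar u^j$ from $I$. Let $\gamma'<\lambda$ exceed all the ordinals occurring in $\nu$, $\bar s$, $\bar s'$ and the $\bar u^j$.

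Consider the branches $x\in I$ that turn at $\nu$ into $[\gamma',\lambda)$. If there are none, any $r$ will do. By $(*)_2$, the similarity class of $\LL x\RR\cat\bar u^j$ is the same for all of them. By \ref{blueprint}(a),(b), so is the truth value of $\varphi_n[\bar a_x,\rho_j(\bar u^j)]$, which equals that of
\[
M_J\models\varphi_n[F(\bar a_x),\tau(\bar s^j)].
\]
By \ref{blueprint}(c), this is true for $j=0$ and false for $j=k$. Fix $j$ such that it is true for $j$ and false for $j+1$, and let $r=r_j$.

Suppose that for one of these $x$, no member of $\bar t_x$ turns at $r$ into $[\gamma,\gamma')$. Then $\bar t_x\cat\bar s^j\sim\bar t_x\cat\bar s^{j+1}$ by $(*)_2$. This contradicts \ref{blueprint}(b), and $(*)_3$ is proved.

\medskip
We now apply $(*)_3$ repeatedly. For $\bar\gamma=\LL\gamma_0,\dots,\gamma_n\RR\in{}^{n+1}\lambda$ and a position $\pi=\LL D_0,\dots,D_n\RR$, let
\[
\nu(\bar\gamma,\pi),\qquad r(\bar\gamma,\pi),\qquad\gamma'(\bar\gamma,\pi)
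\]
be given by $(*)_3$ for $D_n$, $\gamma_n$ and $\eta=\nu(\bar\gamma\rest n,\pi\rest n)$. For $n=0$ take $\eta=\LL\RR$.

Call $\bar\gamma\in{}^\omega\lambda$ \emph{fast} if $\gamma_{n+1}\ge\gamma'(\bar\gamma\rest(n+1),\pi)$ for all $n$ and all positions $\pi$ of length $n+1$. The \emph{colour} of $\bar\gamma\in{}^{n+1}\lambda$ is the function that sends each position $\pi$ of length $n+1$ to the last answer in $r(\bar\gamma,\pi)$. If there is no last answer, or it is not a member of $\bbP$, use a fixed condition instead. There are at most $2^\theta$ $\omega$-sequences of colours.

The following is a partition argument of the kind found in \cite{RS87}.
\begin{enumerate}
\item[$(*)_4$] There are colours $\LL c_n:n<\omega\RR$ and a club $C\subseteq\lambda$ such that every $\delta\in C\cap S^\lambda_{\aleph_0}$ is the limit of a fast $\bar\gamma$ in which each $\bar\gamma\rest(n+1)$ has colour $c_n$.
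\end{enumerate}
[Why? For each sequence $\bar c$ of colours consider the game where, in round $n$, the first player picks $\alpha_n<\lambda$ and the second picks $\gamma_n\in(\alpha_n,\lambda)$. The second player wins if $\bar\gamma$ is fast and has the colours $\bar c$. The game is closed, hence determined.

Suppose the first player has a winning strategy for every $\bar c$. There are fewer than $\lambda$ such sequences, so we can choose a fast $\bar\gamma$ with each $\gamma_n$ above the moves of all these strategies. It defeats the strategy for its own sequence of colours. So the second player has a winning strategy for some $\bar c$. Let $C$ be the club of ordinals closed under that strategy.]

\medskip
Define $g(\pi)=c_n(\pi)$ for positions $\pi$ of length $n+1$.
\begin{enumerate}
\item[$(*)_5$] $g$ satisfies the assumptions of \ref{game}.
\end{enumerate}
[Why? Given a play $\bar D$, choose $\delta\in C\cap S_{\bar D}$ and $\bar\gamma$ as in $(*)_4$. Let $\nu_n$ and $r_n$ be the values of $\nu$ and $r$ at $(\bar\gamma\rest(n+1),\bar D\rest(n+1))$. The last ordinal of $\nu_n$ lies in $[\gamma_n,\gamma_{n+1})$. So $x=\bigcup_n\nu_n$ is a diagonal branch of $I$. By $(*)_3$ and fastness, for each $n$ some member of $\bar t_x$ turns at $r_n$ into $[\gamma_n,\gamma_{n+1})$.

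A member of $J$ has ordinals in infinitely many of these intervals only if it is a branch whose ordinals converge to $\delta$. Hence for all large $n$, one of finitely many such branches turns at $r_n$ into $[\gamma_n,\gamma_{n+1})$. As $\gamma_n$ converges to $\delta$, it follows that $\lh(r_n)$ tends to infinity.

The sets $S_{\bar D}$ are disjoint, so these branches all carry the play $\bar D$. Their answers are therefore eventually equal to threads for $\bar D$. So for large $n$, the condition $g(\bar D\rest(n+1))$ is the term with index $\lh(r_n)-1$ in one of finitely many threads for $\bar D$. This gives \ref{game}(a). Upper bounds of these threads give \ref{game}(b).]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion follows from \ref{existblue}(2) and \ref{nonstrat}.

A Suslin tree is NNS and ccc. It is nowhere strategically complete, because a winning strategy for COM, applied along a binary tree of incompatible moves of INC, produces an uncountable antichain. Now use Fact \ref{classif}.
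\end{proof}

\begin{remark}\label{pc2}
For $\bbP$ as in \ref{nonstrat}, the class $\PC(T_1,T)$ has $\bbP$-twins whenever $T$ is unsuperstable and $T_1\supseteq T$. There is no restriction on the cardinality of $T_1$.
\end{remark}

\section{The exceptional forcing notions}

\subsection{Matchings}

Consider bipartite graphs with sides $U$ and $W$. A \emph{matching} is an injection of $U$ into $W$ along edges, and it is \emph{perfect} if it is onto. Subgraphs are induced. A subgraph is \emph{saturated} if it contains all neighbours of its $U$-vertices. A graph is \emph{critical} if it has a matching and all its matchings are perfect.

\begin{definition}
1) A graph is a \emph{$1$-obstruction} if deleting some vertex of $U$ leaves a critical graph.

\noindent 2) Let $\kappa$ be regular and uncountable. A graph is a \emph{$\kappa$-obstruction} if it is the union of an increasing continuous chain $\LL\Pi_\alpha:\alpha<\kappa\RR$ of saturated subgraphs, with $\Pi_0$ empty, such that:
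\begin{itemize}
\item each \emph{rung} $\Pi_{\alpha+1}\setminus\Pi_\alpha$ is a single vertex of $W$, or is critical, or is a $\mu$-obstruction for some $\mu<\kappa$;
\item the last case occurs for stationarily many $\alpha$.
\end{itemize}
\end{definition}

We need one direction of the theorem of Aharoni, Nash-Williams and Shelah.

\begin{fact}[\cite{ANS83}]\label{ans}
A bipartite graph with no matching has a saturated subgraph which is an obstruction.
\end{fact}

\begin{claim}\label{match}
Suppose that no $\bbP_{\ge p}$ erases a set. If a bipartite graph from $\bfV$ has a perfect matching in $\bfV[\bfG]$, then it has one in $\bfV$.
\end{claim}

\begin{proof}
By the Cantor--Bernstein argument, matchings of each side into the other yield a perfect matching. So by \ref{ans} it suffices to show that no obstruction $\Pi$ from $\bfV$ has a matching in $\bfV[\bfG]$.

In $\bfV$, attach to $\Pi$ a partial matching $m$ by recursion. For a critical graph take any matching, and for a $1$-obstruction take a matching of its critical part. For a $\kappa$-obstruction take the union of the partial matchings of the rungs. Let $W_0$ be the set of $W$-vertices outside the range of $m$. It is empty for a $1$-obstruction. For a $\kappa$-obstruction, induction shows that $|W_0\cap\Pi_\alpha|<\kappa$ for all $\alpha<\kappa$.
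\begin{enumerate}
\item[$(*)$] Even in $\bfV[\bfG]$, there is no infinite sequence of distinct vertices $w_i$ in the range of $m$ such that $w_{i+1}$ is adjacent to $m^{-1}(w_i)$ for all $i$.
\end{enumerate}
[Why? This says that a tree of finite sequences is well-founded, so it is enough to check it in $\bfV$. In a critical graph, shifting $m$ along such a sequence would give a matching that misses $w_0$. In a $\kappa$-obstruction the index of the rung of $w_i$ never increases, by saturation. So a tail of the sequence lies in one rung, and we use induction.]

Suppose $f\in\bfV[\bfG]$ is a matching of $\Pi$. The \emph{path} of $u\in U$ is given by $w_0=f(u)$ and $w_{i+1}=f(m^{-1}(w_i))$, continued until it reaches $W_0$. Its terms are distinct unless $m^{-1}(w_i)=u$ for some $i$. If $\Pi$ is a $1$-obstruction, the path of the deleted vertex contradicts $(*)$.

Let $\Pi$ be a $\kappa$-obstruction, and assume the result for smaller $\kappa$. Let $S$ be the set of $\alpha$ whose rung is an obstruction. For $\alpha\in S$ that rung has no matching in $\bfV[\bfG]$, so it has a vertex $u_\alpha$ with $f(u_\alpha)\in\Pi_\alpha$. The path of $u_\alpha$ stays in $\Pi_\alpha$, so its terms are distinct. By $(*)$ it ends at some $w(\alpha)\in W_0\cap\Pi_\alpha$. A path can be traced backward in only one way, so $\alpha\mapsto w(\alpha)$ is countable-to-one.

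In $\bfV$ fix an injection $j:W_0\to\kappa$ and a club $C$ such that $j[W_0\cap\Pi_\alpha]\subseteq\alpha$ for all $\alpha\in C$. In $\bfV[\bfG]$, the map $\alpha\mapsto j(w(\alpha))$ is regressive and countable-to-one on $S\cap C$. By Fodor's lemma, $S\cap C$ is nowhere stationary there. So some $\bbP_{\ge p}$ erases $S\cap C$, a contradiction.
\end{proof}

\subsection{The theory $T_\omega$}

\begin{claim}\label{structure}
If $\bbP$ is gentle and $p$ forces that two models $M,N\in\bfV$ of $T_\omega$ are isomorphic, then $M\cong N$.
\end{claim}

\begin{proof}
Let $p$ force that $\dot f:M\to N$ is an isomorphism, and fix a winning strategy for COM. By induction on $n$ we define a bijection $h$ from the $E_n$-classes of $M$ onto those of $N$. For each class $a$ we also define a finite run of the completeness game following the strategy. Its last move $p_a$ is made by COM and forces $\dot f[a]=h(a)$. For $n=0$, INC plays $p$ and COM answers.

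Given an $E_n$-class $a$, consider the $E_{n+1}$-classes $a'\subseteq a$ and $b'\subseteq h(a)$. Join $a'$ to $b'$ if some $q\ge p_a$ forces $\dot f[a']=b'$. Then $p_a$ forces that this graph has a perfect matching. By \ref{match} it has one in $\bfV$, and we use it to define $h(a')$. To extend the run, INC plays a $q$ witnessing the edge from $a'$ to $h(a')$, and COM answers.

Let $a_0\supseteq a_1\supseteq\cdots$, where $a_n$ is an $E_n$-class of $M$. The corresponding run has an upper bound, which forces that $\dot f$ maps $\bigcap_na_n$ onto $\bigcap_nh(a_n)$. By \ref{match}, applied to a complete bipartite graph, there is a bijection between these two sets in $\bfV$. As $h$ is an isomorphism between the trees of classes, the union of all these bijections is an isomorphism from $M$ onto $N$.
\end{proof}

\begin{claim}\label{converse}
$T_\omega$ has $\bbP$-twins in each of the following cases:
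\begin{enumerate}[(a)]
\item $\bbP$ is NNS and erases a set;
\item for some infinite $\lambda$, $\bbP$ forces that there is a new member of ${}^\omega\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
In this proof trees are unordered. Take a tree of finite sequences in which every node has infinitely many immediate successors. Take a set of \emph{chosen} branches covering all nodes, and \emph{colour} each chosen branch by a non-zero cardinal. We get a model of $T_\omega$ by putting that many elements on each chosen branch, with $E_n$ meaning agreement up to level $n$. Two such models are isomorphic iff some isomorphism of the trees preserves the chosen branches and their colours.

\smallskip\noindent
(a) Let $\bbP$ erase $S\subseteq\kappa$; we may assume that $S$ consists of limit ordinals. Use the frame with $Q=S$, $A=A_\kappa$, $e(\beta)=\LL\beta\RR$ and $\clQ={}^\omega S$, where
\[
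\clA_{\bar q}=\{\bar a:a_n\in\fin{(q_{n+1})}\text{ for all but finitely many }n\}.
\]
The chosen branches are those of $I$, respectively $J$. Colour $(\bar q,\bar a)$ by a one-to-one function of $\bar q$. By \ref{lower} and \ref{absorb}, $\bbP$ forces that the two models are isomorphic.

Suppose $f\in\bfV$ is an isomorphism from $I$ onto $J$ preserving colours. Then $f$ changes no question. We build a diagonal branch, starting with any $q_0$. Given $q_0,a_0,\dots,q_n$, the map $f$ acts on the possible next answers by an injection $f_n:A\to A$. By Fodor's lemma there is $\beta\in S$ with $f_n(\LL\beta\RR)\notin\fin\beta$. Put $a_n=\LL\beta\RR$ and $q_{n+1}=\beta$. The resulting branch is in $I$, but its image is not in $J$, a contradiction.

\smallskip\noindent
(b) For $\varepsilon\in\{0,1\}$, let $K_\varepsilon$ be the tree of finite initial segments of the sequences $\LL w_0,x_0,w_1,x_1,\dots\RR$ such that:
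\begin{itemize}
\item $x_n<\lambda$, and $w_n$ is a finite subset of $\lambda$;
\item $|w_0|\equiv\varepsilon\pmod 2$, and $|w_{n+1}|$ is odd iff $x_n\in w_n$.
\end{itemize}
Choose the branches from $\bfV$ with $w_n=\varnothing$ for all large $n$. Colour them by a one-to-one function of $\bar x$.

Let $\eta\in{}^\omega\lambda\cap\bfV[\bfG]$ be new. Replace $w_n$ by $w_n\mathbin\triangle\{\eta(n)\}$ whenever $\bar x\rest n=\eta\rest n$. This changes the parity of $|w_0|$. It changes the parity of $|w_{n+1}|$ exactly when it changes the truth value of $x_n\in w_n$. So it is an isomorphism from $K_0$ onto $K_1$. For $\bar x\in\bfV$ it makes only finitely many changes, so it preserves the chosen branches and their colours.

Suppose $f\in\bfV$ is such an isomorphism. It changes no $x_n$. Build a branch of $K_0$ with all $w_n$ empty, as follows. Let $w'_n$ be the last term of the image of $\LL w_0,x_0,\dots,w_n\RR$, and choose $x_n\in w'_n$. This is possible because, by induction, $|w'_n|$ is odd. The branch is chosen and its image is not, a contradiction.
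\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $\bbP$ is gentle, use \ref{structure}. Suppose it is not gentle. If it is not NNS, apply \ref{converse}(b) above a suitable condition. If it is NNS but not strategically complete, some $\bbP_{\ge p}$ is nowhere strategically complete, and Theorem \ref{B} applies to $T_\omega$. In the remaining case some $\bbP_{\ge p}$ erases a set, and we use \ref{converse}(a).
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{D}]
By Theorem \ref{C}, clauses (a) and (b) exclude each other. Suppose $\bbP$ is not gentle. By Fact \ref{classif}, it is enough to find $p$ such that all countable non-classifiable theories have $\bbP_{\ge p}$-twins.

If $\bbP$ is not strategically complete, use Theorem \ref{B} above a suitable $p$. Otherwise some $\bbP_{\ge p}$ erases a stationary set $S\subseteq\kappa$, which we may take to consist of limit ordinals. Strategic completeness gives $\kappa>\aleph_1$, and the $|\bbP|^+$-chain condition gives $\kappa\le|\bbP|$. So $S$ admits guessing, by \ref{guess}. Now \ref{existblue}(2) and \ref{erase} finish the proof.
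\end{proof}

\begin{problem}
1) Does Theorem \ref{D} hold in $\ZFC$ for forcing notions of every size?

\noindent 2) Does every countable stable unsuperstable theory have twins for every forcing notion that adds a real? By \ref{converse}(b), $T_\omega$ does.
\end{problem}

\begin{thebibliography}{CFM01}

\bibitem[AS83]{AS83} U.~Abraham and S.~Shelah, \emph{Forcing closed unbounded sets}, J. Symbolic Logic 48 (1983), 643--657.

\bibitem[ANS83]{ANS83} R.~Aharoni, C.~St.~J.~A. Nash-Williams and S.~Shelah, \emph{A general criterion for the existence of transversals}, Proc. London Math. Soc. (3) 47 (1983), 43--68.

\bibitem[BLS93]{BLS93} J.~T. Baldwin, M.~C. Laskowski and S.~Shelah, \emph{Forcing isomorphism}, J. Symbolic Logic 58 (1993), 1291--1301; arXiv:math/9301208.

\bibitem[BS89]{BS89} S.~Buechler and S.~Shelah, \emph{On the existence of regular types}, Ann. Pure Appl. Logic 45 (1989), 277--308.

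\bibitem[CFM01]{CFM01} J.~Cummings, M.~Foreman and M.~Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. 1 (2001), 35--98.

\bibitem[FMS86]{FMS86} M.~Foreman, M.~Magidor and S.~Shelah, \emph{$0^\sharp$ and some forcing principles}, J. Symbolic Logic 51 (1986), 39--46.

\bibitem[HHS02]{HHS02} A.~Hellsten, T.~Hyttinen and S.~Shelah, \emph{Potential isomorphism and semi-proper trees}, Fund. Math. 175 (2002), 127--142.

\bibitem[HHR04]{HHR04} T.~Huuskonen, T.~Hyttinen and M.~Rautila, \emph{On potential isomorphism and non-structure}, Arch. Math. Logic 43 (2004), 85--120.

\bibitem[HS94]{HS94} T.~Hyttinen and S.~Shelah, \emph{Constructing strongly equivalent nonisomorphic models for unsuperstable theories, Part A}, J. Symbolic Logic 59 (1994), 984--996.

\bibitem[HS95]{HS95} T.~Hyttinen and S.~Shelah, \emph{Constructing strongly equivalent nonisomorphic models for unsuperstable theories, Part B}, J. Symbolic Logic 60 (1995), 1260--1272; arXiv:math/9202205.

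\bibitem[IR22]{IR22} T.~Inamdar and A.~Rinot, \emph{A club guessing toolbox I}, arXiv:2207.03969.

\bibitem[Je84]{Je84} T.~Jech, \emph{More game-theoretic properties of Boolean algebras}, Ann. Pure Appl. Logic 26 (1984), 11--29.

\bibitem[LS96]{LS96} M.~C. Laskowski and S.~Shelah, \emph{Forcing isomorphism II}, J. Symbolic Logic 61 (1996), 1305--1320.

\bibitem[RS87]{RS87} M.~Rubin and S.~Shelah, \emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic 33 (1987), 43--81.

\bibitem[Sh90]{Sh90} S.~Shelah, \emph{Classification theory and the number of nonisomorphic models}, 2nd ed., North-Holland, 1990.

\bibitem[Sh08]{Sh08} S.~Shelah, \emph{Theories with EF-equivalent non-isomorphic models}, arXiv:math/0703477.

\bibitem[Sh25]{Sh25} S.~Shelah, \emph{Twins: non-isomorphic models forced to be isomorphic, Part I}, arXiv:2505.02088.

\bibitem[Ve86]{Ve86} B.~Veli\v{c}kovi\'c, \emph{Playful Boolean algebras}, Trans. Amer. Math. Soc. 296 (1986), 727--740.

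\end{thebibliography}

\end{document}
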